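\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem,xspace}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\reservoir}{\textsc{Reservoir Rounding}\xspace}

\title{Display Ads Meets Reservoir Sampling:\\ A $\frac23$-Competitive Algorithm for Non-Identical Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Display Ads, or edge-weighted online matching with free disposal, is a basic model of online advertising.
We consider it when the online vertices are drawn independently from known but non-identical distributions.
Independent rounding of a linear program is $(1-\frac1e)$-competitive in this model.
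The best previous ratio is $0.644$, due to Chen, Huang, and Sun (FOCS 2024), who obtained $0.69$ when the weights are on the offline vertices.
Edge weights are harder to handle because a matched vertex cannot simply step aside: its heaviest edge may be yet to come.

This paper gives a polynomial-time $\frac23$-competitive algorithm.
Each online vertex is offered to one offline vertex, and goes to a second one if the offer is declined.
Offline vertices answer their offers by a form of reservoir sampling, which protects early and late edges equally while declining often enough to help the other vertices.
The rounding never looks at the weights.
For every offline vertex and every set of online types, it assigns the vertex one of these types with probability at least $\frac23$ of their mass in the fractional solution.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

An advertising platform must assign each impression as soon as it appears.
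The standard abstraction of this task is Online Bipartite Matching, introduced by Karp, Vazirani, and Vazirani~\cite{KVV}, in which advertisers are offline vertices and impressions are online vertices.
In practice, an advertiser values different impressions differently, and does not mind receiving more of them than it pays for.
Feldman, Korula, Mirrokni, Muthukrishnan, and P\'al~\cite{FKMMP} captured both features in the \emph{Display Ads} problem.
Edges have weights, an offline vertex may be assigned many online vertices, and only its heaviest assigned edge counts.

Platforms also have forecasts of their traffic.
Feldman, Mehta, Mirrokni, and Muthukrishnan~\cite{FMMM} modeled a forecast as a known distribution from which the online vertices are drawn independently and identically (IID).
This model is now well understood.
D\"utting, Feldman, and Molina~\cite{DFM} proved that the optimal competitive ratio for unweighted matching is $1-e^{1-e}\approx0.82$, and a subsequent paper~\cite{Tight} obtained the same ratio for Display Ads.

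Traffic in the morning, however, differs from traffic at night.
In the \emph{non-IID} model, each online vertex has its own known distribution, as in prophet inequalities.
Much less is known here.
Rounding a linear program (LP) independently in each round gives a ratio of $1-\frac1e\approx0.632$.
For vertex-weighted matching, Tang, Wu, and Wu~\cite{TWW} improved this to $0.666$, and Chen, Huang, and Sun~\cite{CHS} to $0.69$.
The latter paper also gave the first improvement for Display Ads, with ratio $0.644$.
To our knowledge, this has remained the best bound.

The gap between $0.69$ and $0.644$ reflects a basic difficulty.
Without edge weights, a matched vertex has no use for further arrivals, and an algorithm gains by redirecting them to other vertices.
With edge weights, nearly all of a vertex's value may lie in a small set of late edges.
An algorithm must then keep serving matched vertices, which takes away the arrivals that it wanted to redirect.
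Moreover, under non-IID arrivals two competing vertices need not be at the same stage.
One may be seeing its first edge while the other is seeing its last.

\subsection{Our Contributions}

We give a polynomial-time algorithm, \reservoir, that is $\frac23$-competitive for Display Ads in the non-IID model (Theorem~\ref{thm:ratio}).
This nearly triples the known advantage over independent rounding, and closes about half of the gap to the vertex-weighted ratio of~\cite{CHS}.
See Table~\ref{tab:ratios}.
We make no assumption on the weights or on the arrival probabilities, and the proof can be checked by hand.
We do not determine the optimal ratio, which now lies between $\frac23$ and $\frac34$.

\begin{table}[ht]
\centering
\caption{Competitive ratios in the non-IID model. The result of this paper is in bold.}
\label{tab:ratios}
\medskip
\begin{tabular}{lcc}
\toprule
 & Vertex-weighted & Display Ads\\
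\midrule
Independent rounding & $0.632$ & $0.632$\\
Tang, Wu, and Wu~\cite{TWW} & $0.666$ & --\\
Chen, Huang, and Sun~\cite{CHS} & $0.69$ & $0.644$\\
\textbf{Reservoir Rounding} & -- & $\mathbf{2/3}$\\
\midrule
Upper bound~\cite{TWW} & $3/4$ & $3/4$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{A Guarantee for Every Set of Types.}
The ratio follows from a statement that does not mention weights (Theorem~\ref{thm:coverage}).
For every offline vertex $j$ and every set $S$ of online types, $j$ receives a type in $S$ with probability at least $\frac23$ times the LP mass between $j$ and $S$.
Taking $S$ to be the types above a weight threshold, and integrating over the threshold, gives the competitive ratio.

\paragraph{Accepting Offers by Reservoir Sampling.}
Like earlier algorithms, ours samples a first and a second choice for each online vertex.
The first choice may accept or decline.
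We set its acceptance probabilities so that its \emph{last} accepted offer is spread over the rounds in proportion to their offer probabilities.
This is the invariant of reservoir sampling with unequal probabilities~\cite{Chao}, applied to a stream whose items appear at random.
As a result, a set of types gets its proportional share regardless of when it arrives.

\paragraph{Declining at a Steady Rate.}
A vertex declines an offer with probability at least $\frac27$ at every stage, so it does not matter whether a competitor is early or late in its own sequence of edges.
What we need, though, is that declines do not come in clusters.
We prove that each offer in any given collection is declined with probability at least $0.2454$, even conditioned on no earlier offer in the collection being declined.
Since a vertex's decisions depend only on the rounds in which it is the first choice, these bounds can be multiplied across competitors.

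\paragraph{Arrivals with a Single Choice.}
If the LP assigns more than half of a type to one vertex, the two choices sometimes coincide.
The LP limits how often this happens.
When arrival probabilities are not small, such draws are correlated with the vertex's offers.
We remove the correlation by occasionally presenting the vertex with a mock offer.

\subsection{Other Related Work}

Correlated sampling of two choices was developed for IID arrivals by Manshadi, Oveis Gharan, and Saberi~\cite{MOS} and by Jaillet and Lu~\cite{JL}.
Huang and Shu~\cite{HS} introduced the Natural LP, and Huang, Shu, and Yan~\cite{HSY} used it to obtain a ratio of $0.706$ for Display Ads with IID arrivals.
Our work is closest to that of Chen, Huang, and Sun~\cite{CHS}.
We use their non-IID version of the LP and their decomposition of types into one-way and two-way choices.
Our contribution is the rule that selects between two choices, and its analysis.

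For adversarial arrivals, Fahrbach, Huang, Tao, and Zadimoghaddam~\cite{FHTZ} broke the $\frac12$ barrier for Display Ads by introducing online correlated selection.
Their ratio was improved in~\cite{Gao,BC,HPYZ}, and Farhadi and Hajiaghayi~\cite{FH} recently reached $0.6$.
Blanc and Charikar~\cite{BC} and Huang, Patton, Yang, and Zhao~\cite{HPYZ} also run a separate process at each offline vertex and combine the processes through negative association.

\section{Preliminaries}
\label{sec:preliminaries}

We write $z^+$ for $\max\{z,0\}$.

\subsection{Display Ads with Non-IID Arrivals}

There is a set $J$ of offline vertices, and there are $T$ rounds.
Round $t$ has a finite set $I_t$ of online types.
These sets are disjoint, and $I$ denotes their union.
In round $t$, one online vertex arrives.
Its type is $i\in I_t$ with probability $f_i$, independently of the other rounds.
Type $i$ has weight $w_{ij}\ge0$ to offline vertex $j$; a type whose weights are all zero models the absence of an arrival.

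The algorithm knows the probabilities and the weights.
On seeing a type, it must irrevocably assign the online vertex to at most one offline vertex.
Let $W_j$ be the largest weight assigned to $j$, or zero if there is none.
An algorithm is $\Gamma$-competitive if, on every instance, $\E\sum_jW_j$ is at least $\Gamma$ times the expected weight of a maximum-weight matching in the realized graph.

\paragraph{Linear Program.}
Let $x_{ij}$ stand for the probability that an online vertex is matched to $j$, conditioned on having type $i$.
We use the following LP~\cite{HS,CHS}:
\begin{equation}
\label{eqn:lp}
\begin{aligned}
\text{maximize}\quad & \textstyle\sum_{i\in I}\sum_{j\in J}f_iw_{ij}x_{ij}\\
\text{subject to}\quad & \textstyle\sum_{j\in J}x_{ij}\le1 && \forall i\in I\\
& \textstyle\sum_{i\in S}f_ix_{ij}\le1-\prod_{t}\big(1-\sum_{i\in S\cap I_t}f_i\big) && \forall j\in J,\ \forall S\subseteq I\\
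& x_{ij}\ge0 && \forall i\in I,\ \forall j\in J
\end{aligned}
\end{equation}
The right-hand side of the second constraint is the probability that some type in $S$ arrives.
Hence the conditional matching probabilities of the offline optimum are feasible, and the LP value is at least the expected offline optimum.
This right-hand side is also submodular in $S$.
The LP can therefore be solved in polynomial time by the ellipsoid method, with submodular minimization as the separation oracle~\cite{GLS}.

\subsection{Sampling Two Choices}
\label{sec:two-choices}

Fix a feasible solution $x$.
For type $i$, place disjoint arcs of lengths $x_{ij}$, $j\in J$, on a circle of circumference one, and give the rest of the circle to a dummy vertex $\bot$.
Draw a uniform point on the circle.
Its owner is the \emph{first choice}, and the owner of the antipodal point is the \emph{second choice}.

Both choices equal $j$ with probability $(2x_{ij}-1)^+$.
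We call this a \emph{single draw} for $j$.
Vertex $j$ is the first choice but not the second with probability $\min\{x_{ij},1-x_{ij}\}$.
By symmetry, it is the second choice but not the first with the same probability.

For an offline vertex $j$ and a set $S\subseteq I$, define:
\begin{equation}
\label{eqn:masses}
\lambda_t=\sum_{i\in S\cap I_t}f_i(2x_{ij}-1)^+,\quad
\alpha_t=\sum_{i\in S\cap I_t}f_i\min\{x_{ij},1-x_{ij}\},\quad
p_t=\sum_{i\in S\cap I_t:\,x_{ij}>1/2}f_i~.
\end{equation}
Let $L=\sum_t\lambda_t$ and $P=\sum_t\alpha_t$.
Then $L+P=\sum_{i\in S}f_ix_{ij}\le1$.
The types counted by $p_t$ have LP mass $\frac12(p_t+\lambda_t)$, and they contribute $\frac12(p_t-\lambda_t)$ to $\alpha_t$.
In particular:
\begin{equation}
\label{eqn:alpha}
\alpha_t\ge\tfrac12(p_t-\lambda_t)\ge0~.
\end{equation}

For Poisson arrivals, the LP implies $L\le1-\ln2\approx0.307$~\cite{HS}.
In general $L$ can be as large as one, and a correction term is needed~\cite{CHS}.
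We use the following version, proved in Appendix~\ref{app:preliminaries}.

\begin{lemma}
\label{lem:single}
For any feasible $x$, any $j\in J$, and any $S\subseteq I$:
\[
\prod_t(1-\lambda_t)\le2(1-L)\qquad\text{and}\qquad\sum_t\lambda_t(1-1.42\,p_t)\le\frac{203}{600}~.
\]
\end{lemma}

\section{Reservoir Rounding}
\label{sec:algorithm}

This section defines the algorithm and proves its guarantee.
Throughout, let:
\[
\theta=\tfrac57~,\qquad\delta=0.2454~.
\]
Each offline vertex $j$ has its own copy of the parameters below.
They are deterministic functions of $x$, and we omit the index $j$.

\paragraph{Offers.}
Let $\ell_t$ and $\pi_t$ be the values of $\lambda_t$ and $\alpha_t$ in Eqn.~\eqref{eqn:masses} for $S=I$.
Define:
\[
\sigma_t=\frac{\pi_t}{1-\ell_t}~,\qquad s_t=\sum_{\tau\le t}\sigma_\tau~,
\]
with $\sigma_t=0$ if $\ell_t=1$.
Vertex $j$ gets a \emph{real offer} whenever it is the first choice but not the second.
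On a single draw, it gets a \emph{mock offer} with probability $\sigma_t$.
Its probability of getting an offer in round $t$ is thus $\pi_t+\ell_t\sigma_t=\sigma_t$.
Since $2\pi_t+\ell_t\le1$ and $\sum_t(\pi_t+\ell_t)\le1$, we have:
\begin{equation}
\label{eqn:sigma}
\sigma_t\le\frac12~,\qquad s_T\le\sum_t\Big(\pi_t+\frac{\ell_t}2\Big)\le1-\frac12\sum_t\ell_t~.
\end{equation}

\paragraph{Acceptance Probabilities.}
A vertex is \emph{marked} once it has accepted an offer, real or mock.
Let $a_0=1$ and:
\begin{equation}
\label{eqn:a}
a_t=a_{t-1}-\sigma_t\min\{a_{t-1},\theta\}~,\qquad\kappa_t=\frac{1-a_t}{s_t}~,
\end{equation}
with $\kappa_t=\theta$ if $s_t=0$.
We will see that $a_t$ is the probability of being unmarked after round $t$, and that $\kappa_t$ is the probability of accepting an offer in round $t$.
An unmarked vertex accepts with probability $\phi_t$, and a marked vertex with probability $\psi_t$, where:
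\[
(\phi_t,\psi_t)=
\begin{cases}
\big(\theta/a_{t-1},\ 0\big) & \text{if }a_{t-1}\ge\theta~;\\[1ex]
\Big(1,\ \dfrac{\kappa_t-a_{t-1}}{1-a_{t-1}}\Big) & \text{if }a_{t-1}<\theta~.
\end{cases}
\]
The sequence $a_t$ is positive and non-increasing, and $\kappa_t$ is a weighted average of $\min\{a_{\tau-1},\theta\}$ over $\tau\le t$.
Hence $\min\{a_{t-1},\theta\}\le\kappa_t\le\kappa_{t-1}\le\theta$, and $0\le\psi_t\le\phi_t\le1$.
In both cases:
\begin{equation}
\label{eqn:accept}
a_{t-1}\phi_t=\min\{a_{t-1},\theta\}~,\qquad a_{t-1}\phi_t+(1-a_{t-1})\psi_t=\kappa_t~.
\end{equation}

\begin{tcolorbox}
\textbf{Reservoir Rounding}\\[1ex]
\emph{Before the first round:}
\begin{itemize}[itemsep=0pt,topsep=4pt]
\item Take a solution $x$ of LP~\eqref{eqn:lp}. All offline vertices are unmarked.
\end{itemize}
\emph{In round $t$, sample a first choice $j$ and a second choice $k$ for the arriving type:}
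\begin{itemize}[itemsep=0pt,topsep=4pt]
\item If $j=\bot$, assign the online vertex to $k$.
\item If $j=k\ne\bot$, assign it to $j$. With probability $\sigma_t$, also make $j$ a mock offer.
\item Otherwise, make $j$ a real offer. Assign the online vertex to $j$ if $j$ accepts, and to $k$ if $j$ declines.
\end{itemize}
\emph{When $j$ gets an offer in round $t$:}
\begin{itemize}[itemsep=0pt,topsep=4pt]
\item It accepts with probability $\phi_t$ if it is unmarked, and with probability $\psi_t$ if it is marked.
\item If it accepts, it is marked from then on.
\end{itemize}
\end{tcolorbox}

Assigning to $\bot$ means discarding.
We stress that receiving an online vertex as the second choice does not change a vertex's state.

\begin{theorem}
\label{thm:ratio}
With an optimal solution of LP~\eqref{eqn:lp}, \reservoir is a polynomial-time $\frac23$-competitive algorithm for Display Ads with non-IID arrivals.
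\end{theorem}

We prove the following stronger statement.

\begin{theorem}
\label{thm:coverage}
For any feasible $x$, any $j\in J$, and any $S\subseteq I$, \reservoir satisfies:
\[
\Pr\big[\,j\text{ is assigned an online vertex with type in }S\,\big]\ge\frac23\sum_{i\in S}f_ix_{ij}~.
\]
\end{theorem}

To deduce Theorem~\ref{thm:ratio}, apply Theorem~\ref{thm:coverage} to the sets $\{i:w_{ij}\ge w\}$:
\[
\E\,W_j=\int_0^\infty\Pr[W_j\ge w]\,dw\ge\frac23\int_0^\infty\sum_{i:\,w_{ij}\ge w}f_ix_{ij}\,dw=\frac23\sum_{i\in I}f_iw_{ij}x_{ij}~.
\]
Summing over $j$ gives $\frac23$ of the LP value.
All parameters are rational numbers of polynomial length, so the running time is polynomial.

\begin{remark}
The LP does not depend on the order of the rounds, and the parameters of round $t$ depend only on rounds $1$ to $t$.
Both theorems therefore hold when the distributions appear in an unknown order fixed in advance, provided that each arrival reveals which distribution it came from.
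An advertiser who pays for several impressions is handled by making that many copies of its vertex.
\end{remark}

\subsection{Properties of the Acceptance Rule}

\paragraph{A Single Vertex.}
We first look at one vertex in isolation.
In each round $t$, independently, it gets an offer with probability $\sigma_t$.
Some offers are \emph{tagged}, and a tagged offer occurs with probability $\beta_t\le\sigma_t$.
The vertex answers by the rule above, using coins that are independent of the tags.

The first lemma says that the tagged offers get their proportional share, in whichever rounds they lie.
The second says that they are unlikely to be all accepted.

\begin{lemma}
\label{lem:reservoir}
The vertex is unmarked at the end with probability $a_T$.
The probability that it is marked and its last accepted offer is tagged equals $\kappa_T\sum_t\beta_t$.
\end{lemma}

\begin{lemma}
\label{lem:decline}
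The probability that the vertex declines no tagged offer is at most $\exp\big(-\delta\sum_t\beta_t\big)$.
\end{lemma}

\paragraph{Several Vertices.}
Call all the randomness of round $t$ its \emph{ticket}.
A ticket consists of the type, the point on the circle, and two uniform numbers $\zeta,\zeta'\in[0,1]$.
A mock offer is made on a single draw if $\zeta'<\sigma_t$.
An offer is accepted if $\zeta$ is less than $\phi_t$ or $\psi_t$, whichever applies.
We say that the first choice \emph{holds} the ticket.
The offers and answers of a vertex are then a function of the tickets it holds.

The next lemma is a form of the negative association of balls and bins~\cite{JP,DR}.

\begin{lemma}
\label{lem:product}
For each $v\in J\cup\{\bot\}$, let $E_v$ be an event determined by the tickets that $v$ holds.
Suppose that whenever $E_v$ occurs, it still occurs after any of these tickets is deleted.
Then $\Pr\big[\bigcap_vE_v\big]\le\prod_v\Pr[E_v]$.
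\end{lemma}

\paragraph{Auxiliary Functions.}
Let $A$ be the solution of $A'=-\min\{A,\theta\}$ with $A(0)=1$, that is:
\[
A(s)=
\begin{cases}
1-\theta s & 0\le s\le\frac25~;\\
\theta e^{2/5-s} & s\ge\frac25~.
\end{cases}
\]
A step of Eqn.~\eqref{eqn:a} decreases $a_{t-1}$ at least as much as following this differential equation for time $\sigma_t$ does.
By induction, $a_t\le A(s_t)$.
Further define:
\[
M(s)=A(s)e^{-\delta s}~,\qquad b(s)=\frac{1-A(s)}s~,\qquad c(s)=\frac{1-M(s)}s~,
\]
where $b$ and $c$ are extended to $s=0$ by continuity.
We verify the following facts in Appendix~\ref{app:algorithm}.

\begin{lemma}
\label{lem:functions}
The following properties hold:
\begin{enumerate}[itemsep=0pt]
\item\label{prop:monotone} $b$ and $c$ are non-increasing, and $c(1)>0.693$.
\item\label{prop:exp} $M(s)\le\exp\big(0.0636-(1+\delta)s\big)$ for $s\ge0$.
\item\label{prop:slope} $c'(s)\ge-0.35$ for $s>0$.
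\item\label{prop:b} $b\big(\frac{1+y}2\big)-0.35\,y\ge0.7\,M(y)$ for $0\le y\le1$.
\item\label{prop:light} $e^{-L-m^2/2}\big(1+0.35\,m(1-L)\big)\le1-\frac23L$ for $0.03\le L\le0.8$ and $0\le m\le L$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:coverage}}

Fix $j$ and $S$, and recall the notation in Eqn.~\eqref{eqn:masses}.
Let $Q$ be the probability that $j$ is assigned no type in $S$.
Our goal is:
\begin{equation}
\label{eqn:goal}
Q\le1-\tfrac23(L+P)~.
\end{equation}
Let $m=\max_t\lambda_t$.
If $m=1$ then $Q=0$, so assume that $m<1$.
Write $a=a_T$ and $s=s_T$ for vertex $j$, and let:
\[
\Lambda=\prod_t(1-\lambda_t)~,\qquad R=\sum_t\frac{\alpha_t\lambda_t}{1-\lambda_t}~.
\]
We will use the estimate $\Lambda\le\exp\big(-L-\frac12\sum_t\lambda_t^2\big)$.

\paragraph{Bounding the Failure Probability.}
Let $N$ be the event that no type in $S$ yields a single draw for $j$.
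It has probability $\Lambda$, and it must occur for $j$ to miss $S$.
Tag the real offers to $j$ whose type is in $S$.
Conditioned on $N$, the rounds remain independent, and $j$ gets an offer in round $t$ with probability:
\begin{equation}
\label{eqn:mock}
\frac{\pi_t+(\ell_t-\lambda_t)\sigma_t}{1-\lambda_t}=\sigma_t~.
\end{equation}
This identity is the purpose of mock offers.
A tagged offer has conditional probability $\frac{\alpha_t}{1-\lambda_t}$, and these probabilities sum to $P+R$.
Hence Lemma~\ref{lem:reservoir} applies conditioned on $N$.

Suppose that $j$ misses $S$ and is marked at the end.
Then its last accepted offer is not tagged.
By Lemma~\ref{lem:reservoir}, this case has probability at most $\Lambda\big(1-a-\kappa_T(P+R)\big)$.

Suppose instead that $j$ misses $S$ and is unmarked at the end.
Then all of the following events occur:
\begin{itemize}[itemsep=0pt]
\item $E_j$: event $N$ occurs and $j$ accepts no offer.
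\item $E_k$, for $k\in J\setminus\{j\}$: vertex $k$ declines no real offer with type in $S$ and second choice $j$.
\item $E_\bot$: the dummy holds no ticket with type in $S$ and second choice $j$.
\end{itemize}
These events are preserved by deleting tickets.
This is clear for $E_j$ and $E_\bot$.
For $E_k$, note that $k$ becomes marked at its first offer with $\zeta<\phi_t$, so a deletion can only postpone its marking.
As $\psi_t\le\phi_t$, every remaining offer that was accepted is still accepted.

We have $\Pr[E_j]=\Lambda a$ by Lemma~\ref{lem:reservoir}.
For $k\ne j$, including $k=\bot$, let $\beta^k_t$ be the probability that round $t$ has a type in $S$, first choice $k$, and second choice $j$.
Then $\Pr[E_k]\le\exp(-\delta\sum_t\beta_t^k)$, by Lemma~\ref{lem:decline} for $k\ne\bot$ and trivially for $k=\bot$.
By the symmetry of the two choices, $\sum_{k\ne j}\beta_t^k=\alpha_t$.
Lemma~\ref{lem:product} thus bounds the probability of the second case by $\Lambda ae^{-\delta P}$.

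Adding the two cases gives $Q\le\Lambda\big(1-\kappa_T(P+R)-a(1-e^{-\delta P})\big)$.
If $s>0$, then $P\le s$ and concavity give $1-e^{-\delta P}\ge\frac Ps(1-e^{-\delta s})$, so:
\[
\kappa_T(P+R)+a(1-e^{-\delta P})\ge\frac{1-ae^{-\delta s}}s\,P+\frac{1-a}s\,R~.
\]
Since $a\le A(s)$, we conclude that:
\begin{equation}
\label{eqn:main}
Q\le\Lambda\big(1-c(s)P-b(s)R\big)~.
\end{equation}
This also holds if $s=0$, because then $P=R=0$.
It remains to derive Eqn.~\eqref{eqn:goal} from Eqn.~\eqref{eqn:main}.

\paragraph{Few Single Draws.}
Suppose that $L\le0.03$.
Since $s\le1$, Property~\ref{prop:monotone} of Lemma~\ref{lem:functions} gives:
\[
Q\le e^{-L}(1-0.693P)\le1-\tfrac23L-0.97\cdot0.693\,P\le1-\tfrac23(L+P)~.
\]
We assume from now on that $L>0.03$.

\paragraph{Reduction to Two Extremes.}
Let $y=1-L$, and write $P=zy$ with $0\le z\le1$.
Let $G=y-P=(1-z)y$, which is an upper bound on the LP mass of $j$ outside $S$.

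We need two bounds on $s$.
First, Eqn.~\eqref{eqn:sigma} gives $s\le1-\frac L2=\frac{1+y}2$.
Second, Eqn.~\eqref{eqn:mock} gives $\sigma_t(1-\lambda_t)\le\alpha_t+(\pi_t-\alpha_t)+(\ell_t-\lambda_t)$.
The last two terms are nonnegative and sum over $t$ to at most $G$.
Hence:
\[
s\le P+R+\frac G{1-m}=y+R+\frac{Gm}{1-m}~.
\]
By Properties~\ref{prop:monotone} and~\ref{prop:slope}, we get $c(s)\ge c(y)-0.35\big(R+\frac{Gm}{1-m}\big)$.
Further, $c(y)P=z(1-M(y))$ and $P\le y\le1-m$.
Therefore:
\begin{align*}1-c(s)P-b(s)R
&\le1-z+zM(y)+0.35\,Gm-\big(b(s)-0.35P\big)R\\
&\le(1-z)(1+0.35\,my)+zM(y)-0.7\,M(y)R\\
&\le(1-z)(1+0.35\,my)+zM(y)e^{-0.7R}~,
\end{align*}
where the second line uses $s\le\frac{1+y}2$ with Properties~\ref{prop:monotone} and~\ref{prop:b}, and the third uses $z\le1$.

The right-hand side of Eqn.~\eqref{eqn:goal} equals $(1-z)(1-\frac23L)+\frac z3$.
So it suffices to prove two inequalities:
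\begin{align}
\Lambda\,(1+0.35\,my)&\le1-\tfrac23L~,\label{eqn:light}\\
\Lambda\,M(y)e^{-0.7R}&\le\tfrac13~.\label{eqn:full}
\end{align}
Informally, the first is the case when $S$ contributes only single draws, and the second is the case when $S$ carries one full unit of mass.

\paragraph{Proof of Eqn.~\eqref{eqn:light}.}
If $L\le0.8$, it follows from $\Lambda\le e^{-L-m^2/2}$ and Property~\ref{prop:light}.
If $L>0.8$, Lemma~\ref{lem:single} bounds the left-hand side by $2.14(1-L)$, which is at most $1-\frac23L$.

\paragraph{Proof of Eqn.~\eqref{eqn:full}.}
By Eqn.~\eqref{eqn:alpha}, we have $R\ge\frac12\sum_t\lambda_t(p_t-\lambda_t)$.
Hence:
\[
\frac12\sum_t\lambda_t^2+0.7R\ge0.35\sum_t\lambda_tp_t\ge1.42\,\delta\sum_t\lambda_tp_t~.
\]
By Property~\ref{prop:exp} and Lemma~\ref{lem:single}, the left-hand side of Eqn.~\eqref{eqn:full} is at most the exponential of:
\begin{align*}
-L-\frac12\sum_t\lambda_t^2+0.0636-(1+\delta)(1-L)-0.7R
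&\le-0.9364-\delta+\delta\sum_t\lambda_t(1-1.42\,p_t)\\
&\le-0.9364-0.2454\cdot\frac{397}{600}\\
&<-1.0987~.
\end{align*}
Since $\ln3<1.0987$, this proves Eqn.~\eqref{eqn:full} and the theorem.\qed

\subsection{Proof of Lemma~\ref{lem:reservoir}}

An unmarked vertex becomes marked in round $t$ with probability $\sigma_t\phi_t$.
By Eqns.~\eqref{eqn:a} and~\eqref{eqn:accept}, it is unmarked after round $t$ with probability $a_t$.
By Eqn.~\eqref{eqn:accept} again, it accepts a tagged offer in round $t$ with probability $\beta_t\kappa_t$.
It is then marked, so in each later round $\tau$ it accepts an offer independently with probability $\sigma_\tau\psi_\tau$.

For any round $\tau$ with $s_{\tau-1}>0$, we have:
\begin{align*}
s_{\tau-1}\kappa_{\tau-1}(1-\sigma_\tau\psi_\tau)
&=(1-a_{\tau-1})-\sigma_\tau(\kappa_\tau-a_{\tau-1}\phi_\tau)\\
&=1-a_\tau-\sigma_\tau\kappa_\tau=s_{\tau-1}\kappa_\tau~.
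\end{align*}
That is, $\kappa_{\tau-1}(1-\sigma_\tau\psi_\tau)=\kappa_\tau$.
The probability that the last accepted offer is a tagged offer of round $t$ is therefore:
\[
\beta_t\kappa_t\prod_{\tau>t}(1-\sigma_\tau\psi_\tau)=\beta_t\kappa_T~.
\]
Summing over $t$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:decline}}

Consider the event that no tagged offer is declined in rounds $1$ to $t$.
Let $X_t$ be the probability that it occurs and the vertex is unmarked after round $t$.
Let $Y_t$ be the probability that it occurs and the vertex is marked after round $t$.
Then $X_0=1$, $Y_0=0$, and:
\begin{align*}
X_t&=X_{t-1}\big(1-\phi_t\sigma_t-(1-\phi_t)\beta_t\big)~,\\
Y_t&=Y_{t-1}\big(1-(1-\psi_t)\beta_t\big)+X_{t-1}\phi_t\sigma_t~.
\end{align*}
We have $X_t>0$ because $\sigma_t\le\frac12$.
Let $\omega_t=Y_t/X_t$ be the conditional odds of being marked.
Adding the two recurrences gives:
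\[
X_t+Y_t=(X_{t-1}+Y_{t-1})(1-\beta_th_t)~,\qquad h_t=\frac{(1-\phi_t)+(1-\psi_t)\,\omega_{t-1}}{1+\omega_{t-1}}~.
\]
It suffices to show that $h_t\ge\delta$ for every $t$.

\paragraph{Growth of the Odds.}
The factor $X_t/X_{t-1}$ is at most $1-\beta_t$, and it is also at most $1-\phi_t\sigma_t=a_t/a_{t-1}$.
Hence, whichever offers are tagged:
\begin{equation}
\label{eqn:odds}
\omega_t\ge\omega_{t-1}+\frac{a_{t-1}-a_t}{a_t}~.
\end{equation}
In particular, $\omega_t\ge\ln(1/a_t)$.
Now fix $t$, and write $a=a_{t-1}$ and $\omega=\omega_{t-1}$.
We will use $\ln(1/\theta)>\frac13$.

\paragraph{Case 1: $a\ge\theta$.}
Here $\phi_t=\theta/a$ and $\psi_t=0$.
Since $a(1-\ln a)$ is increasing on $(0,1]$:
\[
h_t=1-\frac\theta{a(1+\omega)}\ge1-\frac\theta{a(1-\ln a)}\ge1-\frac1{1-\ln\theta}>\frac14>\delta~.
\]

\paragraph{Case 2: $a<\theta$.}
Let $n\le t-1$ be the first round with $a_n<\theta$, and define:
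\[
u=\sum_{\tau=n+1}^{t-1}\sigma_\tau(\theta-a_{\tau-1})~.
\]
We have $s_n=(1-a_n)/\theta>\frac25$ and $s_{t-1}\le1$, so $0\le u\le\frac35(\theta-a)$.
We next bound both $\psi_t$ and $\omega$ in terms of $u$.

By Eqn.~\eqref{eqn:a}, we have $1-a=\theta s_{t-1}-u$.
Thus $\kappa_t\le\kappa_{t-1}\le\theta-u$, and:
\begin{equation}
\label{eqn:psi}
1-\psi_t=\frac{1-\kappa_t}{1-a}\ge\frac{\frac27+u}{1-a}~.
\end{equation}
For the odds, Eqn.~\eqref{eqn:odds} and $\frac{a_{n-1}-\theta}{a_n}\ge\ln\frac{a_{n-1}}\theta$ give:
\[
\omega_n\ge\ln\frac1{a_{n-1}}+\frac{a_{n-1}-\theta}{a_n}+\frac{\theta-a_n}{a_n}\ge\frac13+\frac\theta{a_n}-1~.
\]
For $n<\tau<t$, we have $a_\tau=(1-\sigma_\tau)a_{\tau-1}$ and $a_\tau\ge a$, so:
\[
\frac{a_{\tau-1}-a_\tau}{a_\tau}=\frac\theta{a_\tau}-\frac\theta{a_{\tau-1}}-\frac{\sigma_\tau(\theta-a_{\tau-1})}{a_\tau}\ge\frac\theta{a_\tau}-\frac\theta{a_{\tau-1}}-\frac{\sigma_\tau(\theta-a_{\tau-1})}a~.
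\]
Summing these gives $1+\omega\ge\frac{D-u}a$, where $D=\theta+\frac a3>u$.
Together with $\phi_t=1$ and Eqn.~\eqref{eqn:psi}:
\begin{align*}
(1-a)h_t&\ge\Big(\frac27+u\Big)\Big(1-\frac a{D-u}\Big)\\
&=\frac27\Big(1-\frac aD\Big)+\frac u{D-u}\Big(D-u-a-\frac{2a}{7D}\Big)~.
\end{align*}
The last term is nonnegative.
Indeed, $D-u-a\ge\frac{2\theta}5-\frac a{15}\ge\frac\theta3=\frac5{21}$, while $\frac aD\le\frac34$ gives $\frac{2a}{7D}\le\frac3{14}<\frac5{21}$.

Finally, we claim that $1-\frac aD\ge0.859\,(1-a)$.
Multiplying by $21D=15+7a$ turns this into:
\[
6.013\,a^2-7.128\,a+2.115\ge0~,
\]
which holds because $7.128^2<50.81<4\cdot6.013\cdot2.115$.
Therefore $h_t\ge\frac27\cdot0.859>\delta$.\qed

\section{Discussion}
\label{sec:discussion}

We close with two comments, on the limits of this rounding rule and on the role of independent arrivals.

\reservoir treats all edges of a vertex alike.
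This keeps the analysis short, but gives small sets of types more than they need, because Eqn.~\eqref{eqn:light} has slack where Eqn.~\eqref{eqn:full} is nearly tight.
A rule that looks at the weights could trade this slack for more declines.
Whether Display Ads admits the $0.69$ ratio known for vertex weights remains open.
So does the broader question of whether the two problems have the same optimal ratio for non-IID arrivals, as they do for IID arrivals.

Our proof uses the independence of the rounds to treat a vertex's offers as a random stream with known probabilities.
It also relies on each vertex having total mass at most one, which bounds the length of the stream.
In the adversarial model, a vertex may have to be served again and again as its weights grow, and our argument gives no improvement there.
It would be interesting to know whether a reservoir that gradually forgets its past can help in that setting.

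\appendix

\section{Missing Proofs from Section~\ref{sec:preliminaries}}
\label{app:preliminaries}

\subsection{Proof of Lemma~\ref{lem:single}}

Let $B$ be any set of rounds.
Apply the second constraint of LP~\eqref{eqn:lp} to the types $i\in S$ in these rounds with $x_{ij}>\frac12$.
This gives:
\begin{equation}
\label{eqn:heavy}
\sum_{t\in B}\frac{p_t+\lambda_t}2\le1-\prod_{t\in B}(1-p_t)~.
\end{equation}

\paragraph{First Inequality.}
Let $\varepsilon=\sum_t(p_t-\lambda_t)$.
By Eqn.~\eqref{eqn:alpha}, we have $\varepsilon\le2P\le2(1-L)$.
Since $0\le\lambda_t\le p_t\le1$, we also have $\prod_t(1-p_t)\ge\prod_t(1-\lambda_t)-\varepsilon$.
Taking $B$ to be all rounds in Eqn.~\eqref{eqn:heavy} now gives:
\[
\prod_t(1-\lambda_t)\le1-L+\frac\varepsilon2\le2(1-L)~.
\]

\paragraph{Second Inequality.}
Let $g_t=1-1.42\,p_t$.
Drop the rounds with $g_t\le0$, and renumber the others so that $g_t$ is non-increasing.
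Let $q_t=\prod_{\tau<t}(1-p_\tau)$.
When $B$ is a prefix of this order, the right-hand side of Eqn.~\eqref{eqn:heavy} equals $\sum_{t\in B}p_tq_t$.
Summation by parts gives $\sum_tg_t\frac{p_t+\lambda_t}2\le\sum_tg_tp_tq_t$.
Equivalently, with $u_t=2q_t-1$:
\[
\sum_tg_t\lambda_t\le\sum_tp_tu_t(1-1.42\,p_t)~.
\]
Note that $u_1=1$ and $u_{t+1}=u_t-p_t(1+u_t)$.
Define the nonnegative and non-decreasing function:
\[
V(u)=\frac8{45}\,u^++\frac29\Big(\big(u-\tfrac3{20}\big)^+\Big)^2~.
\]
We claim that for any $u\in[-1,1]$ and $p\in[0,1/1.42)$, with $\Delta=p(1+u)$:
\begin{equation}
\label{eqn:potential}
pu(1-1.42\,p)\le V(u)-V(u-\Delta)~.
\end{equation}
The sum then telescopes to at most $V(1)=\frac{203}{600}$, as required.

Eqn.~\eqref{eqn:potential} is trivial if $u\le0$.
For $u>0$, there are three cases.
\begin{itemize}
\item If $\Delta\ge u$, the left-hand side is at most $\frac u{4\cdot1.42}\le\frac{8u}{45}\le V(u)$, and $V(u-\Delta)=0$.
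\item If $\Delta<u\le\frac3{20}$, the right-hand side is $\frac8{45}p(1+u)\ge pu$.
\item If $\Delta<u$ and $u>\frac3{20}$, we use that $V'(u)=\frac{1+4u}9$ and that $V'$ is $\frac49$-Lipschitz on $(0,1]$.
The right-hand side is at least $\frac{1+4u}9\Delta-\frac29\Delta^2$.
Subtracting the left-hand side from this leaves:
\[
p\bigg(\frac{(1-2u)^2}9-p\Big(\frac29(1+u)^2-1.42\,u\Big)\bigg)~.
\]
The convex function $\frac29(1+u)^2-1.42\,u$ is below $0.081$ at $u=\frac3{20}$, and negative at $u=\frac14$ and $u=1$.
This settles $u\ge\frac14$.
For $u<\frac14$, we have $p<\frac u{1+u}<\frac15$, and the claim follows from $\frac{(1-2u)^2}9>\frac1{36}>\frac{0.081}5$.\qed
\end{itemize}

\section{Missing Proofs from Section~\ref{sec:algorithm}}
\label{app:algorithm}

\subsection{Proof of Lemma~\ref{lem:product}}

To \emph{decouple} a round, let each $v$ draw its own independent ticket for that round, and hold it only if $v$ is its first choice.
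This does not change the distribution of the tickets held by any single $v$.
Once all rounds are decoupled, the events $E_v$ are independent.
So it suffices to show that decoupling one round does not decrease $\Pr[\bigcap_vE_v]$.

Condition on the tickets held in all other rounds.
Suppose that some $E_v$ fails when $v$ holds no ticket in this round.
Then it fails with any ticket as well, and the probability is zero both before and after decoupling.
Otherwise, let $q_v$ be the probability that $v$ holds a ticket in this round that makes $E_v$ fail.
The probability is $1-\sum_vq_v$ before decoupling, and $\prod_v(1-q_v)\ge1-\sum_vq_v$ after it.\qed

\subsection{Proof of Lemma~\ref{lem:functions}}

Let $d=\frac25+\ln\theta$, so that $0.06352<d<0.06353$.
For $s\ge\frac25$, we have $M(s)=e^{d-(1+\delta)s}$.

\paragraph{Property~\ref{prop:monotone}.}
Both $A(s)$ and $e^{-\delta s}$ are positive, decreasing, convex, and continuously differentiable.
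Hence so is $M$.
Since $A(0)=M(0)=1$, the secant slopes $b$ and $c$ are non-increasing.
Further, $M(1)=e^{d-1.2454}<0.307$.

\paragraph{Property~\ref{prop:exp}.}
For $s\ge\frac25$, it follows from the formula for $M$ above.
For $s\le\frac25$, use $A(s)=\theta(1+\frac25-s)\le\theta e^{2/5-s}=e^{d-s}$.

\paragraph{Property~\ref{prop:slope}.}
We have $-s^2c'(s)=1-M(s)+sM'(s)$.
So we need to show that the following function is nonnegative:
\[
F(s)=0.35\,s^2-1+M(s)-sM'(s)~.
\]
It satisfies $F(0)=0$ and $F'(s)=s\big(0.7-M''(s)\big)$.
For $s<\frac25$, we have $M''(s)\le2\theta\delta+\delta^2<0.7$, so $F(s)\ge0$.
For $s>\frac25$, the function $M''=(1+\delta)^2M$ decreases from above $0.7$ to zero.
Hence $F$ is minimized over this range at the point $s^*$ where $M(s^*)=0.7/(1+\delta)^2>0.4513$.
Solving for it gives $s^*>0.689$, and so:
\[
F(s^*)>0.35\cdot0.689^2-1+0.4513\,(1+1.2454\cdot0.689)>0.004~.
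\]

\paragraph{Property~\ref{prop:b}.}
For $s\ge\frac25$, the inequality $e^{-v}\le1-v+\frac{v^2}2$ with $v=s-\frac25$ gives:
\[
b(s)\ge\theta\bigg(1-\frac{(s-\frac25)^2}{2s}\bigg)~.
\]
This lower bound is concave in $s$, while $M$ is convex.
Hence it suffices to check $y=0$ and $y=1$.
There the required inequalities are $0.99\,\theta\ge0.7$ and $0.82\,\theta-0.35\ge0.7\cdot0.307$, and both hold.

\paragraph{Property~\ref{prop:light}.}
Let $\eta=0.35(1-L)$.
The left-hand side is at most $\exp(-L+\eta m-\frac{m^2}2)$.

If $0.03\le L\le\frac14$, then $m\le L\le\eta$.
The exponent is largest at $m=L$, where it equals $-0.65L-0.85L^2$.
On the other hand, $\ln(1-\frac23L)\ge-\frac23L-\frac4{15}L^2$ in this range.
The claim reduces to $\frac L{60}\le\frac7{12}L^2$, which holds for $L\ge\frac1{35}$.

If $\frac14\le L\le0.8$, then $\eta m-\frac{m^2}2\le\frac{\eta^2}2<0.0345$.
By convexity, it suffices to check $e^{0.0345-L}\le1-\frac23L$ at the two endpoints.
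We have $e^{-0.2155}<0.81<\frac56$ and $e^{-0.7655}<0.466<\frac7{15}$.\qed

\end{document}
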